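\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assu-nota}[thm]{Assumption--Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ini}{in}
\numberwithin{equation}{section}

\title[Slope inequalities over bases of arbitrary dimension]{Slope inequalities for irregular fibrations over bases of arbitrary dimension}
\author{Claude}
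\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Barja's comparison between Clifford--Severi inequalities and slope inequalities from fibrations over curves to fibrations over bases of any dimension, and we find the optimal constant for every choice of fibre and base. Over bases of maximal Albanese dimension we obtain an inequality involving only volumes and continuous ranks. For the canonical bundle, this is a sharp relative Severi inequality in all dimensions. The main tool is a version of Xiao's method in several variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a variety of dimension $n$, $L$ a line bundle on $X$ and $a:X\to A$ a morphism to an abelian variety. The {\it continuous rank} $h^0_a(X,L)$ is the minimum of $h^0(X,L\otimes a^*\alpha)$ for $\alpha\in\widehat A$. Lower bounds for $\vol(L)/h^0_a(X,L)$ are known as {\it Clifford--Severi inequalities}. When $a$ is generically finite onto its image, the two basic ones are
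\begin{equation}\label{CS}
\begin{aligned}
\vol(L)&\geq n!\,h^0_a(X,L) &&\text{for every } L,\\
\vol(L)&\geq 2\,n!\,h^0_a(X,L) &&\text{if } K_X-L \text{ is pseudoeffective.}
\end{aligned}
\end{equation}
They go back to Pardini \cite{P} for the canonical bundle of a surface, and are due to Barja \cite{B1}, Zhang \cite{Z1} and Barja--Pardini--Stoppino \cite{BPS} in general. Conditions on the degree of $a$ lead to larger constants: see \cite{BPS}, and the recent sharp bound of Du and Ling \cite{DL} for surfaces.

Their relative counterparts are the {\it slope inequalities}, whose model is Xiao's inequality for fibred surfaces \cite{X}. Hu and Zhang \cite{HZ} proved that $K_f^n\geq 2\,n!\,\chi_f$ for a relatively minimal fibration $f$ of maximal Albanese dimension over a curve. Barja \cite{B2} then explained this by a general principle. For a {\it good class} $\cF$ of triplets $(X,L,a)$ of maximal $a$-dimension, let $\lambda_\cF(n)$ be the best Clifford--Severi constant in dimension $n$. Let $s_\cF(n)$ be the infimum of $\vol(L)/\deg^+_af_*L$ among $n$-folds fibred over a curve with general fibre in $\cF$, where $\deg_a^+$ is the continuous positive degree. The main theorem of \cite{B2} is
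\begin{equation}\label{barja}
\lambda_\cF(n)\geq s_\cF(n)\geq n\,\lambda_\cF(n-1).
\end{equation}

Both the definition of $\deg_a^+$ and the proof of \eqref{barja} rest on Harder--Narasimhan filtrations over a curve. Much less is known over other bases. The closest work is Zhang's slope inequality for families of curves over surfaces \cite{Z2}, proved by reduction modulo $p$ and Frobenius base change. For general polarized families, the existence of a slope inequality over higher dimensional bases is raised in \cite[Question 2.4]{CPT}.

\smallskip

This paper has two aims. The first is to remove the restriction on the base from \eqref{barja}. We define $\deg_a^+f_*L$ over any base, through the growth of sections under Frobenius pull-back. Over a curve it agrees with the invariant of \cite{B2}. Let $s_\cF(n,k)$ be the infimum of $\vol(L)/\deg_a^+f_*L$ among fibrations $f:X\to B$ with $\dim X=n$, $\dim B=k$, general fibre in $\cF$ and $\deg_a^+f_*L>0$.

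\medskip

\noindent{\bf Main Theorem}. {\it For every good class $\cF$ of maximal $a$-dimension and all $1\leq k<n$,}
$$
\lambda_\cF(n)\;\geq\; s_\cF(n,k)\;=\;\frac{n!}{(n-k)!}\,\lambda_\cF(n-k).
$$

\medskip

The new assertion is the equality; the inequality then follows by iterating \eqref{barja}. In fact Theorem \ref{slope} determines the optimal constant for each single fibre and each single base.

Our second aim is a form of the slope inequality in which only classical invariants appear. Write $v(L)=\vol(L)/(\dim X)!$, $v(X)=v(K_X)$ and $\chi(X)=\chi(\omega_X)$. Let $F$ be a very general fibre, of dimension $m=n-k$.

\medskip

\noindent{\bf Theorem A}. {\it Assume that $B$ has maximal Albanese dimension, that $a=\alb_X$ and that $(F,L_{|F},a_{|F})\in\cF$. If $L-f^*K_B$ is nef, or if $L=K_X$, then}
$$
v(L)-v(L_{|F})\,v(B)\;\geq\;\frac{\lambda_\cF(m)}{m!}\Big(h^0_a(X,L)-\tfrac12\,h^0_a(F,L_{|F})\,v(B)\Big).
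$$

\medskip

For the canonical bundle this is an inequality between birational invariants.

\medskip

\noindent{\bf Corollary B}. {\it Let $f:X\to B$ be a fibration between varieties of maximal Albanese dimension, with $0<\dim B<\dim X$. Then:
\begin{itemize}
\item[(i)] $v(X)-v(F)\,v(B)\geq 2\chi(X)-\chi(F)\,v(B)$.
\item[(ii)] If equality holds, $B$ is of general type and $\dim B\geq2$, then both sides vanish.
\item[(iii)] $v(X)-2\chi(X)\geq\frac12\,v(F)\,v(B)$. In particular, if $F$ and $B$ are of general type, then $\vol(K_X)\geq 2\,n!\,(\chi(X)+1)$.
\end{itemize}
These inequalities are sharp for all values of $\dim F$ and $\dim B$.}

\medskip

When $B$ is a curve we have $v(B)=2\chi(B)$, and (i) is the inequality $K_f^n\geq2\,n!\,\chi_f$ of \cite{HZ} and \cite{B2} for a relatively minimal model. In general the left side of (i) is the defect in Kawamata's product formula $v(X)\geq v(F)v(B)$ \cite{Ka}. One cannot write $2\chi(B)$ for $v(B)$ on the right side in all dimensions, nor a Chern character for $\deg^+_a$ in the Main Theorem (Remarks \ref{EL} and \ref{chern}).

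The proofs use a version of Xiao's method in several variables. We filter the sections of a Frobenius pull-back of $f_*(L\otimes\alpha)$ by a valuation with values in $\mathbb Z^k$. Each graded piece is a linear system on $F$, and it bounds from below the slices of the Okounkov body of $L$ over a small cube. The use of Frobenius on the base follows \cite{Z2}. Okounkov bodies and Frobenius powers were combined, in a local setting, in \cite{HJ}. Theorem A also uses Pardini's covering trick \cite{P} on the base, and the convex interpretation of Kawamata's formula given in \cite{CJPW}.

\smallskip

Section 2 defines the continuous positive degree over any base. Section 3 develops the method. Section 4 proves the Main Theorem, and Section 5 proves Theorem A and Corollary B.

\bigskip

\noindent\underline{Notations and Conventions} Varieties are smooth, projective and complex unless we say otherwise. A fibration is a surjective morphism with connected fibres. We mix additive and multiplicative notation for line bundles and often omit pull-backs. We write $x_+=\max\{x,0\}$, $|t|$ for the sum of the coordinates of a vector, and $|\Delta|$ for Lebesgue measure. Good classes are defined in \cite[Section 4]{B2}. Apart from \eqref{barja}, we use only that their members have positive continuous rank, and that they are closed under birational pull-back and under passing to $L'\leq L$ with $h^0_a(L')>0$.

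\section{The continuous positive degree}

\begin{assu-nota}\label{setup}
Let $f:X\to B$ be a fibration with $\dim B=k\geq1$ and very general fibre $F$ of dimension $m=n-k\geq1$. Let $L$ be a line bundle on $X$ and let $a:X\to A$ be a morphism to an abelian variety of dimension $g$. We put $L_F=L_{|F}$ and $r=h^0_a(F,L_F)$, and we assume $r>0$. The $d$-torsion subgroup of $\widehat A$ is denoted by $\widehat A_d$.
\end{assu-nota}

Any finite collection of complex varieties, sheaves and maps has a flat model over a finitely generated ring $R\subset\mathbb C$. A {\it reduction} is the fibre of a model over a closed point of ${\rm Spec}\,R$, with scalars extended to an uncountable algebraically closed field. We mark it with a subscript $p$, its characteristic. A property holds for {\it almost all} reductions if it holds for all reductions of some model. Two models become isomorphic after enlarging $R$, so finitely many such properties can be imposed at once. For $q=p^e$ we denote by $\cE_p^{[q]}$ the pull-back of $\cE_p$ under the $e$-th absolute Frobenius ${\rm Fr}^e$.

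\begin{defn}
Let $\cE$ be a torsion-free sheaf on $B$. Its {\it positive degree} $\deg^+\cE$ is the infimum of the real numbers $c$ such that
$$
\limsup_{q\to\infty}\;q^{-k}\,h^0(B_p,\cE_p^{[q]})\leq c
$$
for almost all reductions. The {\it continuous positive degree} of $L$ is
$$
\deg_a^+f_*L=\limsup_{d\to\infty}\;d^{-2g}\,\deg^+\Big(\bigoplus_{\tau\in\widehat A_d}f_*(L\otimes\tau)\Big).
$$
\end{defn}

We first check that volumes are almost unchanged by reduction. The global generation argument below is Keeler's \cite{Ke}.

\begin{lem}\label{volp}
Let $M$ be a $\Q$-divisor on a variety $X$ and let $\eta>0$. Then $v(M)\leq v(M_p)\leq v(M)+\eta$ for almost all reductions.
\end{lem}

\begin{proof}
We may assume that $M$ is integral. The first inequality is the semicontinuity of $h^0$. Fix a very ample $D$ and put $D'=K_X+(n+1)D$, where $n=\dim X$. On a reduction, duality gives
$$
({\rm Fr}^e_*\cO)^\vee(D')=({\rm Fr}^e_*\omega)((n+1)D).
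$$
For $e\gg0$ this bundle of rank $q^n$ is $0$-regular by Serre vanishing, hence globally generated. Choosing $q^n$ generically independent sections, we get an injection ${\rm Fr}^e_*\cO\hookrightarrow\cO(D')^{\oplus q^n}$. Thus $h^0(qjM_p)\leq q^nh^0(jM_p+D'_p)$, and so
$$
v(M_p)\leq j^{-n}h^0(jM_p+D'_p)\qquad\text{for every }j\geq1.
$$
Now fix $j$ with $j^{-n}h^0(X,jM+D')\leq v(M)+\eta$. This single $h^0$ is unchanged in almost all reductions.
\end{proof}

\begin{prop}\label{properties}
\begin{itemize}
\item[(i)] If $\cE'\subseteq\cE$, then $\deg^+\cE'\leq\deg^+\cE$.
\item[(ii)] If $M_i$ are line bundles, then $\deg^+(\bigoplus M_i)=\sum v(M_i)$.
\item[(iii)] If $H$ is ample, then $\deg^+\cE(jH)=\ch_k(\cE(jH))$ for $j\gg0$.
\item[(iv)] If $B$ is a curve and $\mu_i$ are the Harder--Narasimhan slopes of $\cE$, repeated according to rank, then $\deg^+\cE=\sum(\mu_i)_+$.
\item[(v)] If $B$ is a curve, then $\deg^+_af_*L=\deg^+f_*(L\otimes\alpha)$ for general $\alpha\in\widehat A$. Hence it is the invariant of \cite{B2}.
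\end{itemize}
\end{prop}

\begin{proof}
An exact sequence stays exact in almost all reductions, and Frobenius is flat. This gives (i). Lemma \ref{volp} gives (ii).

(iii) For $j\gg0$ the sheaf $\cE(jH)$ has a resolution whose first $k$ terms are sums of ample line bundles. By Serre vanishing, its Frobenius pull-backs have no higher cohomology for $q\gg0$. Frobenius multiplies $\ch_i$ by $q^i$, and Riemann--Roch concludes.

(iv) Riemann--Roch, applied to the pull-backs of the part of $\cE$ with non-negative slopes, gives $\geq$. Conversely, let $\mathcal Q$ be a semistable quotient of the filtration, of slope $\mu$, and let $\eta>0$ be rational. The $\Q$-twist of $\mathcal Q^\vee$ by a class of degree $\mu+\eta$ is ample \cite[Theorem 6.4.15]{L}, and remains so in almost all reductions. Then line subbundles of $\mathcal Q_p^{[q]}$ have degree less than $q(\mu+\eta)$. Looking at the order of vanishing at one point, we obtain $h^0(\mathcal Q_p^{[q]})\leq(q(\mu+\eta)_++1)\,{\rm rk}\,\mathcal Q$. Sum over the quotients and let $\eta\to0$.

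(v) The slopes of $f_*(L\otimes\alpha)$ are constant on a dense open subset of $\widehat A$ (see \cite[Section 2]{B2}). Its complement contains $O(d^{2g-2})$ points of $\widehat A_d$. The contribution of each of them is bounded, because $f_*(L\otimes\tau)$ embeds in $f_*(L\otimes a^*\Theta)$ for a fixed very ample $\Theta$ on $A$.
\end{proof}

\section{Xiao's method in several variables}

We recall Okounkov bodies from \cite{LM}, over an uncountable algebraically closed field of any characteristic. Fix ordered local coordinates at a point $x\in X$. For a non-zero section $s$ of a line bundle, let $\nu(s)\in\mathbb N^n$ be the lexicographically smallest exponent in its expansion. For a $\Q$-divisor $M$, let $\Delta(M)\subset\R^n$ be the closed convex hull of the points $\nu(s)/j$ with $0\neq s\in H^0(jM)$. It is compact, possibly empty, and
$$
|\Delta(M)|=v(M),\qquad \Delta(M)+\Delta(M')\subseteq\Delta(M+M').
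$$
In particular $\Delta(M)\subseteq\Delta(M+M')$ if $M'$ is semiample. For $u\in\R^j$ we write $\Delta(M)_u\subset\R^{n-j}$ for the slice whose first $j$ coordinates are $u$.

Suppose that $h_0,\dots,h_j$ are sections of a line bundle $H$, with $0\leq j<n$. Suppose that $Y$ is a connected component of the scheme $\{h_1=\dots=h_j=0\}$, smooth of codimension $j$. Take $x\in Y$ with $h_0(x)\neq0$, and take $h_1/h_0,\dots,h_j/h_0$ as the first coordinates. Given $0\neq s\in H^0(M)$, work near $Y$: divide by the highest possible power of $h_1$, restrict to $h_1=0$, and continue with $h_2,\dots,h_j$. We get a vector of exponents $t(s)\in\mathbb N^j$ and an {\it initial term}
$$
0\neq\ini(s)\in H^0(Y,M-|t(s)|H),\qquad \nu(s)=\big(t(s),\nu(\ini(s))\big).
$$
Neither $t(s)$ nor $\ini(s)$ depends on $x$. The initial terms with a given $t$ form, together with $0$, a vector space. The dimensions of these spaces add up to $h^0(M)$.

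Finally, consider sections of line bundles $M'\otimes\tau_i$ on $Y$, not all zero, where the $\tau_i$ are torsion. Let $\sigma:Y'\to Y$ be a birational morphism on which their base ideal becomes invertible, say $\cO(-Z)$. Here $Y'$ may be singular. We say that the sections {\it generate} the line bundle $P=\sigma^*M'-Z$. It is nef.

\begin{prop}\label{slices}
Let $s_i$ be finitely many non-zero sections of $M\otimes\tau_i$, with $\tau_i$ torsion and $t(s_i)=t$ for all $i$. Let $P$ be generated by their initial terms, and let $D$ be an ample $\Q$-divisor on $X$. Then, for every $u\in t+[0,1]^j$,
$$
|\Delta(M+jH+D)_u|\geq v(P+\sigma^*D).
$$
If the initial terms do not all vanish at $x$, and $\sigma$ is an isomorphism over $x$, then this slice contains $\Delta(P)$.
\end{prop}

\begin{proof}
Choose a multiple $l$ of the orders of the $\tau_i$ such that $lD$ is very ample. Let $U$ be the span of the sections $\ini(s_i)^l\,\delta_{|Y}$ with $\delta\in H^0(X,lD)$. On $Y'$ it is a base point free subsystem of $|l(P+\sigma^*D)|$, and it defines a birational map. Hence $\dim U^i\sim(il)^{n-j}\,v(P+\sigma^*D)$ as $i\to\infty$.

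Let $\Gamma\subset\R^{n-j}$ be the closed convex hull of the sets $\nu(U^i\setminus0)/il$. The set $\nu(U^i\setminus0)$ consists of $\dim U^i$ lattice points of $il\Gamma$. Therefore $|\Gamma|\geq v(P+\sigma^*D)$.

Every non-zero element of $U^i$ is the initial term of a section of $il(M+D)$ with exponent $ilt$. So $\{t\}\times\Gamma\subseteq\Delta(M+D)$. The monomials in $h_0,\dots,h_j$ show that $[0,1]^j\times\{0\}\subseteq\Delta(jH)$. Adding these two inclusions, we see that the slice contains $\Gamma$.

Under the last hypothesis we have $\Gamma\subseteq\Delta(P+\sigma^*D)$. These convex bodies have the same positive measure, so $\Gamma=\Delta(P+\sigma^*D)\supseteq\Delta(P)$.
\end{proof}

We return to the setting of \ref{setup}. Take a very general point $x\in X$, and put $b=f(x)$ and $F=f^{-1}(b)$. From now on the first $k$ coordinates at $x$ are pulled back from arbitrary coordinates at $b$. Part (ii) of the next lemma is the argument of \cite{Ka}, in the form given in \cite{CJPW}.

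\begin{lem}\label{product}
\begin{itemize}
\item[(i)] If $M$ is a $\Q$-divisor on $B$ and $L-f^*M$ is nef, then $\Delta(M)\times\Delta(L_F)\subseteq\Delta(L+D)$ for every ample $\Q$-divisor $D$.
\item[(ii)] If $B$ is of general type, then $\Delta(K_B)\times\Delta(K_F)\subseteq\Delta(K_X)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The divisor $L-f^*M+D$ is ample, so sections of its high multiples lift from $F$. Thus its body contains $\{0\}\times\Delta(L_F)$. Add $\Delta(M)\times\{0\}\subseteq\Delta(f^*M)$.

(ii) The statement is birationally invariant. By \cite[Lemma 7.3]{V} we may assume that every divisor whose image in $B$ has codimension at least $2$ is exceptional over a smooth model of $X$. Then pluricanonical forms extend across the preimage of any closed subset of codimension at least $2$ in $B$.

Take non-zero $w\in H^0(jK_F)$ and $\theta\in H^0(j'K_B)$. Fix $c$ such that $cK_B$ is the sum of an ample and an effective divisor. The sheaf $\mathcal V=f_*\omega_{X/B}^j$ is weakly positive \cite[Theorem III]{V}. So for every $i>c$ there is $l>0$ such that $({\rm Sym}^{il}\mathcal V)^{\vee\vee}\otimes\omega_B^{cl}$ is generated by global sections at the very general point $b$. Over the locus where $\mathcal V$ is locally free, we obtain a section $s$ of $ijlK_X-(ij-c)lf^*K_B$ restricting to $w^{il}$ on $F$. Then $s^{j'}f^*\theta^{(ij-c)l}$ extends to a section of $ijlj'K_X$. Hence
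$$
\Big(\big(1-\tfrac{c}{ij}\big)\tfrac{\nu(\theta)}{j'},\ \tfrac{\nu(w)}{j}\Big)\in\Delta(K_X).
$$
Let $i\to\infty$ and take convex hulls.
\end{proof}

The information we need from the fibre is contained in one number. Write $P\preceq L_F$ if $P$ is a line bundle on a smooth birational model $\sigma:F'\to F$ and $\sigma^*L_F-P$ is effective.

\begin{defn}
The {\it hereditary Clifford--Severi slope} of $(F,L_F,a)$ is
$$
\Lambda=\Lambda(F,L_F,a)=\inf\Big\{\frac{v(P)}{h^0_a(P)}\ \Big|\ P\preceq L_F,\ h^0_a(P)>0\Big\}.
$$
\end{defn}

It is the same for all very general fibres, since these are conjugate under automorphisms of $\mathbb C$. Clearly $\Lambda r\leq v(L_F)$. If the fibre belongs to a good class $\cF$, then $\Lambda\geq\lambda_\cF(m)/m!$.

The definition of $\Lambda$ involves infinitely many line bundles, so it need not survive reduction modulo $p$. The next two lemmas replace it by a finite statement which does.

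\begin{lem}\label{average}
There is a constant $c$ such that, for all $P\preceq L_F$ and all $d\geq1$,
$$
d^{-2g}\sum_{\tau\in\widehat A_d}h^0(P\otimes\tau)\leq h^0_a(P)+\frac{c}{d^2}.
$$
\end{lem}

\begin{proof}
Fix very ample divisors $\Theta$ on $A$ and $D$ on $F$, with $D-L_F$ effective. Let $\pi:F''\to F'$ be the \'etale cover induced by multiplication by $d$ on $A$. It may be disconnected. Let $a_d:F''\to A$ be the induced map, and let $M$ be a general member of $a_d^*|\Theta|$. The sum in the statement is $h^0(\pi^*P)$.

For every $\alpha\in\widehat A$ the line bundle $M\otimes\pi^*\alpha=a_d^*(\Theta\otimes\alpha^d)$ is base point free. Taking $\alpha$ general, we get
$$
h^0(\pi^*P-M)\leq h^0(\pi^*(P\otimes\alpha))=d^{2g}h^0_a(P).
$$
On each component $M_i$ of $M$, the pull-back of $D$ is big and base point free, and $D-P$ is effective. Therefore
$$
h^0(M_i,P)\leq h^0(M_i,D)\leq D^{m-1}M_i+m-1\leq m\,D^{m-1}M_i.
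$$
Since $d^2M\equiv\pi^*a^*\Theta$, these terms add up to $d^{2g-2}c$, with $c=m\,(D^{m-1}\cdot a^*\Theta)_F$.
\end{proof}

Let $W=(W_\tau)_{\tau\in\widehat A_d}$ be a collection of subspaces $W_\tau\subseteq H^0(F,L_F\otimes\tau)$, not all zero. Denote by $P_W$ the line bundle they generate, and put $\rho(W)=d^{-2g}\sum\dim W_\tau$. We use the same notation on reductions.

\begin{lem}\label{finite}
Let $D$ be an ample divisor on $F$ and let $\eta>0$ be rational. For each sufficiently large $d$, the following holds on almost all reductions: every collection $W$ satisfies
$$
v(P_W+\eta D)\geq\Lambda\,\rho(W)\qquad\text{and}\qquad\rho(W)\leq(1+\eta)\,r.
$$
\end{lem}

\begin{proof}
The second inequality is Lemma \ref{average} for $P=L_F$, since the finitely many numbers $h^0(L_F\otimes\tau)$ are unchanged in almost all reductions. Over $\mathbb C$, the first one follows from the same lemma. Indeed $W_\tau\subseteq H^0(P_W\otimes\tau)$ and $P_W$ is nef, so
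$$
v(P_W+\eta D)\geq v(P_W)+\frac{\eta^m}{m!}\geq\Lambda\Big(\rho(W)-\frac{c}{d^2}\Big)+\frac{\eta^m}{m!}.
$$

Now fix $d$. Choose a model over $R$ for which the modules $H^0(L_F\otimes\tau)$ are free and commute with base change. The collections $W$ are parametrized by a finite union $G$ of products of Grassmannians over $R$.

The function $W\mapsto(P_W+\eta D)^m$ is constructible on $G$. To see this, take an integral subscheme $Z\subseteq G$ and blow up the universal base ideal on $F\times_RZ$. Apply generic flatness to its associated graded algebra. Over a dense open subset of $Z$ the blow-up is then flat and commutes with base change, so the intersection number is constant there.

Hence the locus in $G$ where the first inequality fails is constructible. It has no complex point over the inclusion $R\subset\mathbb C$. By Chevalley's theorem it becomes empty after inverting one non-zero element of $R$.
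\end{proof}

\section{Slope inequalities and their optimality}

\begin{thm}\label{slope}
In the setting of \ref{setup}, let $\Lambda=\Lambda(F,L_F,a)$.
\begin{itemize}
\item[(i)] We have $v(L)\geq\Lambda\deg^+_af_*L$. If $M$ is a $\Q$-divisor on $B$ and $L-f^*M$ is nef, then
$$
v(L)\geq\Lambda\deg_a^+f_*L+\big(v(L_F)-\Lambda r\big)\,v(M).
$$
\item[(ii)] Fix any triplet $(F,L_F,a)$ with $r>0$, and any base $B$. The infimum of $v(L)/\deg_a^+f_*L$, among fibrations over $B$ with this general fibre, is exactly $\Lambda$.
\item[(iii)] If $L$ is nef and big and $v(L)=\Lambda\deg_a^+f_*L$, then $v(L_F)=\Lambda r$.
\end{itemize}
\end{thm}

\begin{proof}
(i) We prove the stronger inequality
\begin{equation}\label{key}
\int_{\R^k}\min\{|\Delta(L)_u|,\Lambda r\}\,du\;\geq\;\Lambda\deg_a^+f_*L.
\end{equation}
Here the coordinates at $b$ are $y_i=h_i/h_0$, for sections $h_0,\dots,h_k$ of a very ample line bundle $H$ on $B$. Thus Proposition \ref{slices} applies with $Y=F$.

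Fix an ample divisor $D$ on $X$, a rational $\eta>0$, and $d$ large enough for Lemma \ref{finite}. For $\tau\in\widehat A_d$ put $\cE_\tau=f_*(L\otimes\tau)$. Choose finitely many sections of multiples of $L$ whose normalized valuations span a polytope $\Pi\subseteq\Delta(L)$, possibly empty, with $|\Pi|\geq v(L)-\eta$. Almost all reductions preserve smoothness, irreducibility, ampleness and the coordinates, and have the following properties:
\begin{itemize}
\item[(1)] each $\cE_{\tau,p}$ is torsion-free and is free at $b$, and its fibre at $b$ injects into $H^0(F_p,L_p\otimes\tau)$;
\item[(2)] the conclusion of Lemma \ref{finite} holds;
\item[(3)] the body $\Delta'=\Delta(L_p+2\eta D_p)$ contains $\Pi$, and $|\Delta'|\leq v(L+2\eta D)+\eta$.
\end{itemize}
For (3) we use that the chosen sections keep their valuations, and Lemma \ref{volp}. Fix such a reduction and $q=p^e$.

Pulling back the map $f^*\cE_{\tau,p}\to L_p\otimes\tau$ by Frobenius, we see that a section $s\neq0$ of $\cE_{\tau,p}^{[q]}$ gives a section of $(L_p\otimes\tau)^q$. In terms of a basis $e_i$ of $\cE_{\tau,p}$ at $b$, this section is $\sum c_ie_i^q$ with $c_i\in\cO_{B_p,b}$. Let $t\in\mathbb N^k$ be the smallest of the $\nu(c_i)$, and let $\bar c_i$ be the coefficient of $y^t$ in $c_i$. Then $t(s)=t$ and
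$$
\ini(s)=\Big(\sum_i\bar c_i^{\,1/q}\,e_{i|F}\Big)^q,
$$
which is non-zero by (1). So the initial terms with exponent $t$ are the $q$-th powers of the non-zero elements of a subspace $W_{t,\tau}\subseteq H^0(F_p,L_p\otimes\tau)$, and
$$
\sum_t\dim W_{t,\tau}=h^0(\cE_{\tau,p}^{[q]}).
$$

Suppose that the collection $W_t=(W_{t,\tau})_\tau$ is not zero. Its $q$-th powers generate $qP_{W_t}$. By Proposition \ref{slices} and (2), the slices of $\Delta(qL_p+kH_p+q\eta D_p)$ over $t+[0,1]^k$ have measure at least $q^m\Lambda\rho(W_t)$. For $q\gg0$ the divisor $q\eta D_p-kH_p$ is ample, so this body lies in $q\Delta'$. Hence
$$
|\Delta'_u|\geq\Lambda\,\rho(W_t)\qquad\text{for }u\in\tfrac1q\big(t+[0,1]^k\big).
$$
These cubes have disjoint interiors, and $\rho(W_t)\leq(1+\eta)r$. Therefore
$$
(1+\eta)\int\min\{|\Delta'_u|,\Lambda r\}\,du\;\geq\;\Lambda\,d^{-2g}\,q^{-k}\sum_\tau h^0(\cE^{[q]}_{\tau,p}).
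$$
By (3), this integral exceeds the one in \eqref{key} by at most
$$
|\Delta'\setminus\Pi|\leq v(L+2\eta D)-v(L)+2\eta.
$$
The resulting bound does not depend on $q$, on the reduction or on $d$. Letting $q\to\infty$, then $d\to\infty$ and finally $\eta\to0$, we obtain \eqref{key}.

The first inequality of (i) is now clear. For the second, note that $\Delta(L+\eta D)$ contains $\Delta(L)$. By Lemma \ref{product}(i) it also contains $\Delta(M)\times\Delta(L_F)$. Write the measure $S$ of each of its slices as $\min\{S,\Lambda r\}+(S-\Lambda r)_+$, integrate, and let $\eta\to0$.

\medskip

(ii) Take $P=\sigma^*L_F-Z\preceq L_F$ with $h^0_a(P)>0$. Let $M$ be a smooth irreducible ample divisor on $B$, and let $N\geq1$. On $F\times B$ consider the ideal $\mathcal I$ generated by $\sigma_*\cO(-Z)$ and $\cO_B(-NM)$. Let $X\to F\times B$ be a resolution of $\mathcal I$ which is an isomorphism outside $F\times M$, and put
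$$
L=(L_F\boxtimes M)\otimes\mathcal I\cO_X.
$$
The general fibre of $f:X\to B$ is $(F,L_F,a)$. The sheaf $f_*(L\otimes\tau)$ contains $H^0(P\otimes\tau)\otimes\cO_B(M)$. So $\deg_a^+f_*L\geq h^0_a(P)\,v(M)$ by Proposition \ref{properties}.

To bound the volume, view a non-zero section $s$ of $jL$ on $F'\times B$. Let $Z_i$ be a component of $Z$, of multiplicity $z_i$. Let $o$ be the order of $s$ along $Z_i\times B$, and let $o'$ be the order of its leading coefficient along $Z_i\times M$. Restricting to a general copy of $B$ shows that $o'\leq j$.

Consider the monomial valuation with weights $N$ and $z_i$ along $Z_i\times B$ and $F'\times M$. It takes values at least $Nz_i$ on $\mathcal I$. Hence $No+z_io'\geq jNz_i$, which gives $o\geq jz_i(1-1/N)$. By the K\"unneth formula, $v(L)\leq v(P+Z/N)\,v(M)$. Thus
$$
\frac{v(L)}{\deg^+_af_*L}\leq\frac{v(P+Z/N)}{h^0_a(P)}.
$$
Let $N\to\infty$ and take the infimum over $P$.

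\medskip

(iii) By \eqref{key} we have $|\Delta(L)_u|\leq\Lambda r$ for almost every $u$. By Lemma \ref{product}(i) with $M=0$, the convex hull of $\Delta(L)$ and $\{0\}\times\Delta(L_F)$ lies in $\Delta(L+\eta D)$ for all $\eta>0$. It therefore has measure $v(L)>0$, and so it equals $\Delta(L)$.

Let $\Omega\subset\R^k$ be the projection of $\Delta(L)$ and let $0<\varepsilon<1$. By convexity, each slice over $\varepsilon\Omega$ contains a translate of $(1-\varepsilon)\Delta(L_F)$. Hence $(1-\varepsilon)^mv(L_F)\leq\Lambda r\leq v(L_F)$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For a fibre in $\cF$ we have
$$
\lambda_\cF(m)\leq m!\,\Lambda\leq\vol(L_F)/h^0_a(F,L_F).
$$
So the infimum of $m!\,\Lambda$ over the $m$-dimensional members of $\cF$ is $\lambda_\cF(m)$. Parts (i) and (ii) of Theorem \ref{slope} give $s_\cF(n,k)=\frac{n!}{m!}\lambda_\cF(m)$. Applying \eqref{barja} $k$ times shows that this is at most $\lambda_\cF(n)$.
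\end{proof}

Every Clifford--Severi inequality for a good class now gives a slope inequality over every base. For instance, \eqref{CS} yields the following.

\begin{cor}
In the setting of \ref{setup}, assume that $a_{|F}$ is generically finite onto its image. Then $\vol(L)\geq n!\deg_a^+f_*L$. If $K_F-L_F$ is pseudoeffective, as it is for $L=K_{X/B}$, then $\vol(L)\geq2\,n!\deg_a^+f_*L$.
\end{cor}

\begin{rem}\label{chern}
Despite Proposition \ref{properties}(iii), the positive degree cannot be replaced by $\ch_k$, even when $L$ and $f_*(L\otimes\alpha)$ are ample. Let $\dim A=m+1$ and let $\Theta$ be very ample on $A$. Take a general $X\in|\Theta\boxtimes\cO(N)|$ in $A\times\mathbb P^3$, with $L=2\Theta\boxtimes\cO(1)$ and $B=\mathbb P^3$. Then $f_*(L\otimes\alpha)$ is the quotient of $\cO(1)^{\oplus h^0(2\Theta)}$ by $\cO(1-N)^{\oplus h^0(\Theta)}$. Its $\ch_3$ grows like a positive multiple of $N^3$, while $L^n$ is linear in $N$.
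\end{rem}

\section{Bases of maximal Albanese dimension}

When $B$ has maximal Albanese dimension, its \'etale covers can play the role of Frobenius. We cut them down to curves, where Clifford's theorem gives an extra gain.

\begin{thm}\label{numerical}
In the setting of \ref{setup}, let $\Lambda=\Lambda(F,L_F,a)$. Assume that $B$ has maximal Albanese dimension and that $f^*\Pic^0(B)\subseteq a^*\widehat A$. Assume also that $L-f^*K_B$ is nef or that $L=K_X$. Then:
\begin{itemize}
\item[(i)] $v(L)-v(L_F)\,v(B)\geq\Lambda\big(h^0_a(X,L)-\frac r2\,v(B)\big)$.
\item[(ii)] If equality holds, $B$ is of general type and $k\geq2$, then both sides vanish.
\end{itemize}
\end{thm}

\begin{proof}
The left side of (i) is non-negative by Lemma \ref{product}, so we may assume $\Lambda>0$.

\smallskip

\noindent{\it Step 1: covers and curves.} Let $B_l\to B$ be the connected \'etale cover induced by multiplication by $l$ on $\Alb(B)$, and put $X_l=X\times_BB_l$. The degree is $N=l^{2q(B)}\geq l^{2k}$. Fix a very ample divisor on $\Alb(B)$. Let $H_1$ and $H$ be its pull-backs under $B\to\Alb(B)$ and under the induced map $B_l\to\Alb(B)$. Then $l^2H\equiv H_1$ on $B_l$.

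Choose very general sections $h_0,\dots,h_{k-1}$ of $H$. By Bertini's theorem, $C=\{h_1=\dots=h_{k-1}=0\}$ is a smooth connected curve, and its preimage $Y\subseteq X_l$ is smooth and connected. (If $k=1$, then $C=B_l$.)

Fix an ample divisor $D_0$ on $X$, and a positive integer $\gamma_1$ larger than $L\,D_0^m\,H_1^{k-1}$ and $K_BH_1^{k-1}$. Consider the integers
$$
\kappa=K_{B_l}C=\frac{N\,K_BH_1^{k-1}}{l^{2k-2}},\qquad
\beta=HC=\frac{N\,H_1^k}{l^{2k}},\qquad
\gamma=\frac{N\gamma_1}{l^{2k-2}}.
$$
We have $\beta>0$ and $0\leq\kappa<\gamma$. By adjunction, $\kappa\leq2g(C)-2$.

\smallskip

\noindent{\it Step 2: linear systems on $Y$.} Let $T\subset\mathbb N^{k-1}$ be the set of exponents $t(s)$ of the sections of $L\otimes\tau$ on $X_l$, for all torsion $\tau\in\widehat A$. Intersecting the divisor of $\ini(s)$ with $D_0^m$ gives $|t(s)|\beta\leq\gamma$. Hence $\#T=O(l^{2k-2})=o(N)$.

For $t\in T$, let $P_t$ be the line bundle generated, on a smooth model of $Y$, by all the initial terms with exponent $t$. Finitely many of them suffice, by the Noetherian property. Choose a torsion $\tau$ such that $h^0(P_t\otimes\tau)=h^0_a(P_t)$ for all $t\in T$. Then
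\begin{equation}\label{count}
N\,h^0_a(X,L)\leq h^0(X_l,L\otimes\tau)\leq\sum_{t\in T}h^0_a(P_t).
\end{equation}
The first inequality holds because the direct image of $\cO_{X_l}$ is a sum of $N$ elements of $f^*\Pic^0(B)\subseteq a^*\widehat A$.

Let $\mu_{t,i}$ be the Harder--Narasimhan slopes, repeated according to rank, of the direct image of $P_t\otimes\alpha$ on $C$, for general $\alpha$. On a very general fibre we have $P_t\preceq L_F$. So there are at most $r$ slopes and, if there are any, the hereditary slope of $P_t$ on that fibre is at least $\Lambda$. Theorem \ref{slope}(i) over $C$ and Proposition \ref{properties} give
\begin{equation}\label{overC}
v(P_t-jF)\geq\Lambda\sum_i(\mu_{t,i}-j)_+\qquad\text{for every integer }j.
\end{equation}
The divisor $P_t-\gamma F$ is not big, since $(P_t-\gamma F)D_0^m\leq0$. Hence $\mu_{t,i}\leq\gamma$ for all $i$.

\smallskip

\noindent{\it Step 3: a lower bound for the volume.} Choose a very general point $x\in Y$, over $b\in C$. As coordinates take $h_1/h_0,\dots,h_{k-1}/h_0$, then one more coordinate from $B_l$, and then $m$ further ones.

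Suppose first that $B$ is of general type. The initial terms on $C$ of the pluricanonical forms of $B_l$ make up countably many linear systems, and $b$ is not a base point of any of them. So $\Delta(K_{B_l})$ is stable under setting the last coordinate equal to $0$. Its slice over $u\in\R^{k-1}$ is therefore either empty or an interval $[0,c(u)]$. In the second case, taking degrees on $C$ gives $c(u)\leq\kappa-|u|\beta$. Put $c(u)=0$ if the slice is empty. If $B$ is not of general type, put $c(u)=0$ everywhere. In all cases $\int c(u)\,du=Nv(B)$.

Let $Q$ be the union of the cubes $t+[0,1)^{k-1}$ for $t\in T$. For $u$ in the cube of $t$, set
$$
\bar c(u)=\lceil c(u)\rceil,\qquad e(u)=\sum_i(\mu_{t,i}-\bar c(u))_+.
$$
Then $0\leq\bar c(u)\leq(\kappa-|t|\beta)_+$ and $0\leq e(u)\leq r\gamma$.

Let $D$ be an ample $\Q$-divisor on $X_l$, and let $\Delta=\Delta(L+(k-1)H+D)$. By Lemma \ref{product}, the part of $\Delta$ lying over $\Delta(K_{B_l})$ has measure at least $Nv(L_F)v(B)$. By Proposition \ref{slices}, for $u$ in the cube of $t$ we have
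$$
\Delta_u\supseteq\Delta(P_t)\supseteq(\bar c(u),0)+\Delta(P_t-\bar c(u)F).
$$
The last set has measure at least $\Lambda e(u)$, by \eqref{overC}. Its first coordinate is at least $c(u)$, so the two contributions overlap only in measure zero. Letting $D\to0$, we obtain
\begin{equation}\label{lower}
v\Big(L+\frac{k-1}{l^2}f^*H_1\Big)\geq v(L_F)\,v(B)+\frac{\Lambda}{N}\int_Qe(u)\,du,
\end{equation}
where the volume on the left is computed on $X$.

\smallskip

\noindent{\it Step 4: an upper bound for the continuous rank.} Put
$$
\psi(\mu)=\max\{0,\ \mu/2,\ \mu-\kappa/2\}.
$$
A semistable bundle $\mathcal Q$ of slope $\mu$ on $C$ satisfies $h^0(\mathcal Q)\leq(\psi(\mu)+1)\,{\rm rk}\,\mathcal Q$. This is clear for $\mu<0$, and follows from Riemann--Roch for $\mu>2g(C)-2$. In the remaining range it follows from Clifford's theorem for vector bundles, $h^0(\mathcal Q)\leq\frac12\deg\mathcal Q+{\rm rk}\,\mathcal Q$ \cite[Theorem 2.1]{BGN}.

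For $u$ in the cube of $t$, write $\bar c=\bar c(u)$ and define
$$
\theta(u)=\frac{\min\{\kappa,|t|\beta\}}{2\gamma}.
$$
Then $0\leq\theta(u)\leq(\kappa-\bar c)/2\gamma$. The function $\psi$ is convex and non-decreasing, with $\psi(\bar c)=\bar c/2$. Its chord over $[\bar c,\gamma]$ has slope $1-\frac{\kappa-\bar c}{2(\gamma-\bar c)}\leq1-\theta(u)$. Thus
$$
\psi(\mu)\leq\frac{\bar c}{2}+(1-\theta(u))(\mu-\bar c)_+\qquad\text{for }\mu\leq\gamma.
$$
Summing over the slopes $\mu_{t,i}$ and using $\bar c\leq c(u)+1$, we get
$$
h^0_a(P_t)\leq\frac r2\,c(u)+(1-\theta(u))\,e(u)+\frac{3r}{2}.
$$
Integrate over $Q$ and apply \eqref{count}:
\begin{equation}\label{upper}
h^0_a(X,L)\leq\frac r2\,v(B)+\frac1N\int_Q(1-\theta(u))\,e(u)\,du+\frac{3r\,\#T}{2N}.
\end{equation}
Since $\theta\geq0$ and $\#T=o(N)$, part (i) follows from \eqref{lower} and \eqref{upper} as $l\to\infty$.

\smallskip

\noindent{\it Step 5: equality.} If $B$ is of general type, then $\kappa/2\gamma$ is a positive constant independent of $l$. Take $0<\varepsilon<\kappa/2\gamma$. Then $\theta\geq\varepsilon$, except on the cubes with $|t|<c_1\varepsilon l^2$, where $c_1=2\gamma_1/H_1^k$. Hence
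$$
\int_Q(1-\theta)\,e\leq(1-\varepsilon)\int_Qe+\varepsilon\,r\gamma\,(c_1\varepsilon l^2+1)^{k-1}.
$$
Insert this in \eqref{upper}, use \eqref{lower}, and let $l\to\infty$:
$$
\Lambda\Big(h^0_a(X,L)-\frac r2v(B)\Big)\leq(1-\varepsilon)\big(v(L)-v(L_F)v(B)\big)+\Lambda r\gamma_1c_1^{k-1}\varepsilon^k.
$$
If equality holds in (i), this gives $v(L)-v(L_F)v(B)\leq\Lambda r\gamma_1c_1^{k-1}\varepsilon^{k-1}$. For $k\geq2$ we conclude by letting $\varepsilon\to0$.
\end{proof}

Theorem A follows, because $\Lambda\geq\lambda_\cF(m)/m!$ and the left side of its inequality is non-negative.

\begin{proof}[Proof of Corollary B]
Take $a=\alb_X$ and $L=K_X$. Both $a$ and $a_{|F}$ are generically finite onto their images. So $h^0_a(X,K_X)=\chi(X)$ and $h^0_a(F,K_F)=\chi(F)$, by generic vanishing \cite{GL}, \cite{H}.

If $\chi(F)>0$, then $\Lambda\geq2$ by \eqref{CS}, and (i) and (ii) follow from Theorem \ref{numerical}. If $\chi(F)=0$, then $f_*(\omega_X\otimes\alpha)=0$ for general $\alpha$, so $\chi(X)=0$. In this case (i) follows from Lemma \ref{product}(ii), and (ii) is trivial.

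For (iii), rewrite (i) as $v(X)-2\chi(X)\geq(v(F)-\chi(F))\,v(B)$, and use $\chi(F)\leq v(F)/2$. For the last assertion of (iii), a variety of general type and maximal Albanese dimension has $v\geq2$, by Jiang's theorem \cite{J}.

It remains to prove sharpness. Consider a double cover of a principally polarized abelian variety, branched along a smooth member of $|2\Theta|$. In every dimension it has $v=2$ and $\chi=1$. If $B$ is such a cover, then $X=F\times B$ gives equality in (i) for every $F$. If $F$ is such a cover too, both inequalities of (iii) are equalities.
\end{proof}

\begin{ex}
The coefficient $2$ of $\chi(X)$ in Corollary B is optimal over each fixed base $B$. Let $(A',\Theta)$ be a principally polarized abelian variety of dimension $m$, and let $M$ be very ample on $B$. Let $X$ be the double cover of $A'\times B$ branched along a smooth member of $|2(\Theta\boxtimes jM)|$. The invariants of $F$ do not depend on $j$, while $v(X)=2v(K_B+jM)$ and $\chi(X)=\chi(B,K_B+jM)$. Both tend to infinity with $j$, and their ratio tends to $2$.
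\end{ex}

\begin{rem}\label{EL}
The threefold of Ein and Lazarsfeld \cite{EL} explains why $v(B)$, and not $2\chi(B)$, appears on the right side of Corollary B(i). Let $C_0,\dots,C_3$ be curves of genus $2$ with bielliptic involutions. Let $X\to B$ be a smooth model of
$$
(C_0\times C_1\times C_2\times C_3)/\iota\longrightarrow(C_1\times C_2\times C_3)/\iota,
$$
where $\iota$ acts diagonally. Both quotients have terminal singularities and are finite over products of elliptic curves. We have $v(X)=8$, $v(B)=4$ and $v(F)=2$, so $v(X)-v(F)v(B)=0$. The invariant and anti-invariant parts of $\omega_{C_i}$ have Euler characteristics $0$ and $1$. Hence $\chi(B)=0$ and $\chi(X)=1$, and $\chi(X)-\chi(F)\chi(B)$ is positive.
\end{rem}

\begin{rem}
Two points are left open. For $k\geq2$ we have no general formula for $\deg^+$ that avoids reduction modulo $p$. We also do not know whether Corollary B(i) remains true when only $X$ is assumed to have maximal Albanese dimension.
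\end{rem}

\end{document}
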